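\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\pee}{\mathbb P}

\begin{document}
\title{{\bf A coupling proof of the comparison inequality for inclusion and
exclusion walkers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
Abstract: We give an elementary proof of the {\em comparison inequality} of
Giardin\`a, Redig and Vafayi between independent random walkers and walkers
of inclusion or exclusion type. The two systems differ only by {\em merges},
in which a fair coin sends two particles to the position of one of them.
Inclusion adds merges to the independent motion, and exclusion removes them.
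If the interaction is switched off after it has acted $k$ times, the
expectation of a symmetric positive definite function is monotone in $k$.
The case $k=0$ and the limit $k\to\infty$ are the two sides of the inequality.
\end{quote}
\vspace{12pt}

\section{Introduction}

Particles that repel each other should end up further apart than independent
ones, and particles that attract each other should end up closer together.
For the symmetric exclusion process (SEP) this is the content of Liggett's
comparison inequality \cite[Chapter VIII, Proposition 1.7]{ligg}. Stronger
forms of negative dependence for the SEP were later found by Andjel
\cite{andjel} and by Borcea, Br\"and\'en and Liggett \cite{bbl}.

Giardin\`a, Redig and Vafayi \cite[Theorem 1]{grv} extended the comparison to
a family of processes containing both the symmetric inclusion process (SIP)
and the exclusion process with several particles per site. Through duality,
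their theorem yields correlation inequalities for these processes and for
related models of heat conduction; see \cite{cgs} for a recent application.
The only proof of it that we know is theirs, which follows Liggett's. One
computes the sign of the difference of the two generators on positive
definite functions, uses that the independent semigroup preserves this class
of functions, and concludes by the variation of constants formula.

Here we prove the theorem, for both signs of the interaction, from a single
observation: {\em merging two independent walkers by a fair coin cannot
decrease the expectation of a symmetric positive definite function at a later
time}. The interacting system is reached from the independent one by
inserting, or deleting, one merge at a time. No generator is applied to a
function, no invariant class of functions is introduced, and there is no
differentiation or integration in time. The earlier proof is itself short, so
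the simplification is modest, and lies in the tools rather than in the length.

The ingredients have precedents. The square in Lemma \ref{merge} is the one
behind the proofs in \cite{ligg,grv}. The fair coin description of inclusion
jumps appears in Opoku and Redig \cite{or}. Couplings with independent walkers
in which discrepancies arise only at collisions are used for quantitative
estimates there and, for the SEP, by Ferrari, Galves and Landim \cite{fgl}.
Changing one step at a time is Lindeberg's replacement method \cite{lind}, and
it does here the job of the variation of constants formula. We have not found
these ingredients combined into a proof of the comparison inequality.

Section 2 defines the processes. Section 3 contains the theorem and its
proof. Section 4 recalls how correlation inequalities follow from it.

\section{Definition}

Let $S$ be a finite or countable set, and let $p$ be a symmetric transition
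probability on $S$ with $p(y,y)=0$. Fix $a>0$, $b\in\R$ and a number $n$ of
particles. For $x=(x_1,\ldots,x_n)\in S^n$, let $N_y(x)$ be the number of
indices $j$ with $x_j=y$. In the {\em interacting system} $X$, particle $i$
jumps to $y$ at rate
\begin{equation}\label{rates}
p(x_i,y)\bigl(a+bN_y(x)\bigr).
\end{equation}
The {\em free system} $Y$ is the case $b=0$, that is, $n$ independent walkers.
The total jump rates are bounded, so neither system explodes.

For $b\geq0$ the state space of $X$ is $\Omega=S^n$. For $b<0$ we assume, as
in \cite{grv}, that \eqref{rates} defines a Markov process. Precisely, $X$
lives on a set $\Omega\subset S^n$ on which these rates are non-negative and
which no jump of positive rate leaves. This allows $\Omega=S^n$ when all rates
are non-negative. It also allows, when $a/|b|$ is an integer, the set of
configurations with at most $a/|b|$ particles per site. We write
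\[
T(t)f(x)=\E_xf(X(t)),\qquad U(t)f(x)=\E_xf(Y(t)).
\]
These are the semigroups $T_n^{a,b}(t)$ and $U_n^a(t)$ of \cite{grv}. The
$SIP(m)$ corresponds to $(a,b)=(2m,4)$, and the $SEP(\ell)$ to
$(a,b)=(\ell,-1)$.

\section{Comparison with independent random walks}

We first run the two systems with the same clocks, and then state and prove
the inequality.

\subsection{Steps, alarms and merges}\label{clocks}

To {\em merge} the pair $\{i,j\}$ is to toss a fair coin and, according to the
result, move particle $i$ to $x_j$ or particle $j$ to $x_i$. In a
configuration $x\in\Omega$, consider two kinds of events.
\begin{itemize}
\item[-] {\em Steps:} particle $i$ jumps to $y$ at rate
$p(x_i,y)\bigl(a+\min(b,0)N_y(x)\bigr)$.
\item[-] {\em Alarms:} each unordered pair $\{i,j\}$ receives an alarm at rate
$2|b|\,p(x_i,x_j)$. This is well defined because $p$ is symmetric.
\end{itemize}
Merging each pair that receives an alarm adds $|b|\,p(x_i,y)N_y(x)$ to the
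rate at which particle $i$ jumps to $y$. Comparing with \eqref{rates}, we see
that in $\Omega$ both systems perform all the steps, and differ only in their
response to an alarm:
\begin{center}
\begin{tabular}{c|cc}
 & free system & interacting system\\ \hline
$b>0$ & does nothing & merges the pair\\
$b<0$ & merges the pair & does nothing
\end{tabular}
\end{center}
Steps never lead out of $\Omega$. So a free system started in $\Omega$ can be
run in this way up to and including its first alarm, which is all we shall
need.

\subsection{Comparison inequality}

Call $f:S^n\to\R$ {\em positive definite} if, as a function of any two of its
variables with the others fixed,
\[
\sum_{u,v\in S}f(\ldots,u,\ldots,v,\ldots)\,\beta(u)\beta(v)\geq0
\]
for every finitely supported $\beta:S\to\R$. In \cite{grv} this is required
for all summable $\beta$, so the functions considered there are included.

\begin{theorem}\label{main}
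Let $f:S^n\to\R$ be symmetric and positive definite, let $x\in\Omega$ and let
$t\geq0$. Then
\begin{align*}
U(t)f(x)&\leq T(t)f(x)\qquad\text{if } b>0,\\
U(t)f(x)&\geq T(t)f(x)\qquad\text{if } b<0,
\end{align*}
whenever the two expectations converge absolutely, and in particular for
bounded $f$.
\end{theorem}

For finite $K\subset S$, the function $f\,1_{K^n}$ is again symmetric and
positive definite. Letting $K\uparrow S$ and using dominated convergence, we
may therefore assume that $f$ has finite support.

\begin{lemma}\label{merge}
Start the free system from any $x\in S^n$. Merging a pair at time $0$ does not
decrease $\E f(Y(s))$, for any $s\geq0$.
\end{lemma}

\begin{proof}
By the symmetry of $f$, take the pair to be $\{1,2\}$. The other walkers are
independent of these two and unaffected by the merge, so condition on their
positions $z$ at time $s$. Let $\mu$ and $\nu$ be the laws at time $s$ of a
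walker started from $x_1$ and from $x_2$. The pair has law $\mu\otimes\nu$
without the merge, and $\frac12(\mu\otimes\mu+\nu\otimes\nu)$ with it. As
$f(u,v,z)=f(v,u,z)$, the merge changes the conditional expectation by
\[
\frac12\sum_{u,v}f(u,v,z)\,\bigl(\mu(u)-\nu(u)\bigr)\bigl(\mu(v)-\nu(v)\bigr)
\ \geq\ 0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Run $X$ from $x$ as in subsection \ref{clocks}. Let $\tau_k$ be the time of
its $k$-th alarm, with $\tau_0=0$ and with $\tau_k=\infty$ if there is no such
alarm. Let $X^k$ follow $X$ up to and including time $\tau_k$ and move freely
afterwards, and put
\[
h_k=\E f(X^k(t)).
\]
Then $h_0=U(t)f(x)$. Alarms occur at total rate at most $|b|n^2$, and
$X^k(t)=X(t)$ when $\tau_k>t$, so $h_k\to T(t)f(x)$. It remains to compare
$h_{k-1}$ with $h_k$.

From time $\tau_{k-1}$ the process $X^{k-1}$ is a free system started in
$\Omega$. We may therefore let it take the same steps as $X$ until the next
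alarm $\tau_k$, and respond to that alarm as the free system does. Now
$X^{k-1}$ and $X^k$ agree before $\tau_k$, at $\tau_k$ exactly one of them
merges a pair, and afterwards both are free. By the table, the one that merges
is $X^k$ if $b>0$ and $X^{k-1}$ if $b<0$.

On $\{\tau_k>t\}$ the two processes agree at time $t$. On $\{\tau_k\leq t\}$,
condition on $\tau_k$, on the pair and on the configuration just before the
alarm, but not on the coin. By the strong Markov property and Lemma
\ref{merge} with $s=t-\tau_k$, the process that merges gives a conditional
expectation of $f$ at least as large as the other. Hence $h_k\geq h_{k-1}$ if
$b>0$, and $h_k\leq h_{k-1}$ if $b<0$.
\end{proof}

\begin{remark}
Lemma \ref{merge} holds for any one-particle motion, because the symmetry of
$p$ served only to make the coin fair. The proof thus applies unchanged to the
rates $q(x_i,y)+b\,c(x_i,y)N_y(x)$. Here $q$ is any jump kernel with bounded
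total rate, and $c$ is bounded, symmetric, non-negative and zero on the
diagonal. This includes the SIP with absorbing end points, which is the dual
of the boundary driven SIP in \cite[Section 8]{grv}.
\end{remark}

\section{Correlation inequalities}

The theorem is typically applied to product functions. The deductions in this
section are those of \cite{grv}, and are not used in the proof above.

\begin{proposition}\label{prod}
Let $\rho:S\to[0,\infty)$ be bounded, and let $p_t$ be the transition function
of one free walker. For $b>0$, $x\in\Omega$ and $t\geq0$,
\[
\E_x\prod_{i=1}^n\rho(X_i(t))\ \geq\ \prod_{i=1}^n(p_t\rho)(x_i).
\]
For $b<0$ the reverse inequality holds.
\end{proposition}

\begin{proof}
The function $f(x)=\prod_i\rho(x_i)$ is symmetric. Its quadratic form in any
two variables is a non-negative multiple of
$\bigl(\sum_u\rho(u)\beta(u)\bigr)^2$. Apply Theorem \ref{main}.
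\end{proof}

For example, let $S$ be finite and let $\eta_t$ be the occupation numbers of
the $SIP(m)$. Its self-duality \cite{gkrv} states that
$\E_\eta D(\xi,\eta_t)=\E_\xi D(\xi_t,\eta)$, where
\[
D(\xi,\eta)=\prod_{y\in S}\eta_y(\eta_y-1)\cdots(\eta_y-\xi_y+1)\,
\frac{\Gamma(m/2)}{\Gamma(m/2+\xi_y)}.
\]
Let the $\eta_0(y)$ be independent, with $\pee(\eta_0(y)=k)$ proportional to
$\lambda_y^k\,\Gamma(m/2+k)/k!$ for some $\lambda_y\in[0,1)$. Put
$\rho(y)=\lambda_y/(1-\lambda_y)$. Then
$\E D(\xi,\eta_0)=\prod_y\rho(y)^{\xi_y}$, so duality and Proposition
\ref{prod} give
\[
\E D\Bigl(\sum_{i=1}^n\delta_{x_i},\eta_t\Bigr)
=\E_x\prod_{i=1}^n\rho(X_i(t))
\ \geq\ \prod_{i=1}^n(p_t\rho)(x_i)
=\prod_{i=1}^n\E D(\delta_{x_i},\eta_t).
\]
In particular, the occupation numbers at time $t$ are positively correlated.

\end{document}
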